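# Logarithmic derivatives of the chromatic polynomial: counterexamples and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ge, Gong, Ning, Ouyang and Tay conjectured that all logarithmic derivatives of a chromatic polynomial are negative on the negative real axis. We disprove this for every order $k\ge2$. We then find, for every order and every maximum degree, the exact point beyond which the inequality always holds. Our main tool is a power series expansion with non-negative coefficients.

## Introduction

The chromatic polynomial $P(G,q)$ of a graph $G$ with $n$ vertices has alternating coefficients. Hence $(-1)^nP(G,q)$ is positive for $q<0$, and the derivative of its logarithm is negative there. This derivative measures the mean size of a subgraph without broken circuits, and it is the key tool in the proof by Dong, Ge, Gong, Ning, Ouyang and Tay [DGG] of a conjecture of Lundow and Markström [LM]. The authors of [DGG] conjectured that the higher derivatives have the same sign:
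$$\frac{d^k}{dq^k}\ln\big((-1)^nP(G,q)\big)<0\qquad\text{for all }k\ge2\text{ and }q<0. \tag{C}$$

Let $\Delta$ be the maximum degree of $G$. Yang [Y] and Ning and Yang [NY] proved (C) when $-q$ exceeds a constant multiple of $k\Delta$. Results of this kind can be derived from a disc $|q|\le K\Delta$ containing all chromatic roots. Such a disc exists by a theorem of Sokal [So], and one may take $K=4.25$ by work of Bencs and Regts [BR]. Bounding the contribution of each root separately then gives a range of about $-q\ge 2.7\,k\Delta$.

In this article we show that (C) is false, and we determine what is true in its place. For $k\ge2$ and $\Delta\ge3$, let
$$x_{k,\Delta}=\frac1{\left(\frac{\Delta}{\Delta-2}\right)^{1/k}-1},$$
which is close to $k(\Delta-1)/2$. The inequality (C) holds for all graphs of maximum degree at most $\Delta$ when $q\le -x_{k,\Delta}$, and this bound cannot be improved. For $k\ge3$, it fails at every point of $(-x_{k,\Delta},0)$ for some such graph.

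The article is organised as follows.

In Section 1, we decompose subgraphs according to the component of a root vertex. This gives a subtraction-free recursion for the effect of adding an edge (Proposition 1.3). Related recursions were used by Jenssen, Patel and Regts [JPR] to locate chromatic roots.

Section 2 contains the counterexamples (Theorem 2.2), which are graphs of large girth. The closest earlier result is the computation by Bencs and Csikvári [BC] of the growth rate of $|P(G,q)|$ for regular graphs of large girth. Here we also control the derivatives at each fixed point.

In Section 3, we show that a change of variable makes the total contribution of the cycles a series with non-negative coefficients (Theorem 3.3). The idea of proving positivity of ratios of partition functions by induction is familiar from the work of Shearer [Sh] and of Scott and Sokal [SS] on the independence polynomial.

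Section 4 differentiates this series term by term and obtains the threshold (Theorem 4.4).

## 1. A recursion for the chromatic polynomial

### 1.1. Definitions

All graphs are finite and simple. A graph $G=(V,E)$ has $n$ vertices and $m$ edges. Throughout, we write $q=-x$ and $y=1+x$.

**Definition 1.1.** We set $F_G(x)=(-1)^nP(G,-x)$, with $F_G=1$ if $G$ has no vertex. For $k\ge1$, we set
$$S_k(G,x)=\frac{(-1)^{k-1}}{(k-1)!}\,\frac{d^k}{dx^k}\ln F_G(x).$$

The left-hand side of (C) equals $-(k-1)!\,S_k(G,x)$. Thus (C) states that $S_k(G,x)>0$ for all $x>0$ and all non-empty $G$.

For $A\subseteq E$, let $c(A)$ be the number of components of $(V,A)$, and let $\nu(A)=|A|-n+c(A)$ be its nullity. Whitney's expansion [W] reads
$$F_G(x)=\sum_{A\subseteq E}(-1)^{\nu(A)}x^{c(A)}. \tag{1}$$
By his broken circuit theorem, $F_G$ has non-negative coefficients, and the coefficient of $x$ is positive when $G$ is connected. In particular $F_G(x)>0$ for $x>0$.

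The letter $B$ always denotes a non-empty set of vertices inducing a connected subgraph $G[B]$. We write:

- $b=|B|$;
- $e(B)$ for the number of edges with at least one end in $B$;
- $\nu(B)$ for the nullity of $G[B]$;
- $t(B)>0$ for the coefficient of $x$ in $F_{G[B]}$.

By (1), $t(B)$ is the sum of $(-1)^{\nu}$ over the connected spanning subgraphs of $G[B]$.

**Lemma 1.2.** *For every vertex $v$,*
$$F_G=x\sum_{B\ni v}t(B)F_{G-B}.\qquad\text{Moreover,}\qquad F_G'=\sum_Bt(B)F_{G-B}.$$

*Proof.* For the first identity, group the terms of (1) according to the vertex set $B$ of the component of $v$. Differentiating (1) amounts to marking one component and removing its factor $x$, which gives the second. ∎

### 1.2. Adding an edge

Let $u$ and $v$ be distinct non-adjacent vertices. Let $\mathcal B(u,v)$ be the family of sets $B$ which contain $u$, do not contain $v$, and contain a neighbour of $v$. We define the rational function
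$$w_G(u,v)=\sum_{B\in\mathcal B(u,v)}t(B)\,\frac{F_{G-B}}{F_G}. \tag{2}$$

**Proposition 1.3.** *We have*
$$F_{G+uv}=\frac yx\,\big(1-w_G(u,v)\big)\,F_G. \tag{3}$$
*In particular $0\le w_G(u,v)<1$ for $x>0$. Moreover, for every $B$,*
$$\frac{F_{G-B}}{F_G}=x^{-b}\Big(\frac xy\Big)^{e(B)}\prod_{i=1}^{e(B)}\frac1{1-w_i}, \tag{4}$$
*where $w_i=w_{G_i}(u_i,v_i)$ and each $G_i+u_iv_i$ is a spanning subgraph of $G$.*

*Proof.* Let $C$ be the sum of the terms of (1) in which $A$ connects $u$ to $v$. Adding $uv$ to $A$ multiplies such a term by $-1$, and any other term by $1/x$. Hence $F_{G+uv}=(1+1/x)(F_G-C)$.

To compute $C$, let $B$ be the component of $u$ in the graph $(V,A)-v$. Then $A$ consists of three independent parts:

- a connected spanning subgraph of $G[B]$;
- a non-empty set $J$ of edges from $B$ to $v$;
- an arbitrary set $A'$ of edges of $G-B$.

The number $c(A)$ is the number of components of $A'$ in $G-B$. The nullity of $A$ is the sum of the nullities of the first and third parts, plus $|J|-1$. For $B\in\mathcal B(u,v)$ we have $\sum_{J\neq\emptyset}(-1)^{|J|-1}=1$. Thus $C=w_G(u,v)F_G$, which proves (3). The bounds on $w_G(u,v)$ follow from (2), (3) and the positivity of $F$.

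Finally, delete from $G$ all the edges meeting $B$. The resulting graph has polynomial $x^bF_{G-B}$. Restoring these edges one at a time and applying (3) gives (4). ∎

Each $G_i$ has fewer edges than $G$, so (2) and (4) form a recursion for the functions $w$. Building the whole of $G$ edge by edge gives in the same way
$$F_G=x^{n-m}y^m\prod_{i=1}^m(1-w_i). \tag{5}$$

For a forest, all the $w_i$ vanish. We therefore call
$$T_k(G,x)=\frac{n-m}{x^k}+\frac m{y^k}$$
the *forest term* of $S_k(G,x)$. It can be negative when $m>n$.

## 2. Counterexamples

The *$L$-subdivision* of a graph is obtained by replacing each edge with a path of length $L$. The original vertices are its *branch vertices*.

**Proposition 2.1.** *Fix $k\ge1$, $d\ge3$, $L\ge1$ and $x>(d-2)/L$. Let $G$ be the $L$-subdivision of a $d$-regular graph. As the girth $\gamma$ of $G$ tends to infinity,*
$$S_k(G,x)=T_k(G,x)+o(m).$$

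*Proof.* Put $\sigma=(d-2)/L$, choose $x_0$ with $\sigma<x_0<x$, and let $y_0=1+x_0$. For complex $\zeta$, set
$$\alpha(\zeta)=\frac{y_0}{|1+\zeta|},\qquad \beta(\zeta)=\Big|\frac{\zeta}{1+\zeta}\Big|\cdot\frac{y_0}{x_0}.$$
The function $s\mapsto s^\sigma(1+s)^{-1-\sigma}$ is strictly decreasing for $s>\sigma$. Hence there are a closed disc $\mathcal D$ centred at $x$ and constants $\lambda<1$ and $\beta_0$ such that, on $\mathcal D$,
$$1\le\beta\le\beta_0\qquad\text{and}\qquad\alpha\beta^\sigma\le\lambda.$$
These choices do not depend on $G$. Let $\varepsilon=\beta_0^{d-1}\lambda^{\gamma-1}$, and take $\gamma$ so large that $\varepsilon\le1/2$.

Let $G'$ be a spanning subgraph of $G$, let $uv\in E(G)\setminus E(G')$, and write $w=w_{G'}(u,v)$. We claim that
$$|w(\zeta)|\le\varepsilon\,w(x_0)\qquad\text{for }\zeta\in\mathcal D. \tag{6}$$
We argue by induction on the number of edges of $G'$. If there is none, then $w=0$.

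Let $B\in\mathcal B(u,v)$, computed in $G'$. The set $B\cup\{v\}$ contains a cycle of $G$, so $b\ge\gamma-1$. Also $e(B)\ge b$, since $B$ is connected and has an edge to $v$.

Let $b'$ be the number of branch vertices in $B$. If $b'>0$, root a spanning tree of $G'[B]$ at one of them. Each other branch vertex forms, with its $L-1$ nearest ancestors, a set of size $L$, and these sets are disjoint. Thus $b'\le1+b/L$ in all cases, and
$$e(B)\le 2b+(d-2)b'-(b-1)\le b+\sigma b+d-1.$$

By (2) and (4), the contribution of $B$ to $w(\zeta)$ is
$$t(B)\,(1+\zeta)^{-b}\Big(\frac{\zeta}{1+\zeta}\Big)^{e(B)-b}\prod_i\frac1{1-w_i(\zeta)}.$$
By induction, $|1-w_i(\zeta)|\ge1-w_i(x_0)>0$. The modulus of this contribution is therefore at most its value at $x_0$ multiplied by
$$\alpha^b\beta^{e(B)-b}\le\beta_0^{d-1}\lambda^b\le\varepsilon.$$
Summing over $B$ proves (6).

By (5) and (6), the function $\ln F_G(\zeta)-(n-m)\ln\zeta-m\ln(1+\zeta)$ is analytic on $\mathcal D$ and has modulus at most $2m\varepsilon$ there. Cauchy's estimate gives $S_k-T_k=O(m\varepsilon)$, and $\varepsilon$ tends to $0$. ∎

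We recall that $d$-regular graphs of arbitrarily large girth exist for every $d\ge3$ [ES].

**Theorem 2.2.** *Let $k\ge2$ and $\Delta\ge3$. The interval $(\Delta-2,x_{k,\Delta})$ is non-empty, and:*

1. *if $\Delta-2<x<x_{k,\Delta}$, every $\Delta$-regular graph of sufficiently large girth satisfies $S_k(G,x)<0$;*
2. *if $k\ge3$ and $0<x<x_{k,\Delta}$, some graph of maximum degree at most $\Delta$ satisfies $S_k(G,x)<0$.*

*In particular, (C) is false for every $k\ge2$.*

**Example 2.3.** For cubic graphs of large girth, $k=2$ and $x=5/4$, we get
$$\frac{S_2(G,x)}n\longrightarrow-\frac1{2x^2}+\frac3{2y^2}=-\frac{16}{675}.$$
So $|P(G,q)|$ need not be log-concave on the negative axis.

*Proof of Theorem 2.2.* The inequality $x<x_{k,\Delta}$ is equivalent to $(y/x)^k>\Delta/(\Delta-2)$. It holds at $x=\Delta-2$, because $(\Delta-1)^2>\Delta(\Delta-2)$.

For the $L$-subdivision of a $d$-regular graph, we have $m-n=\frac{d-2}{dL}\,m$, whence
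$$\frac{T_k(G,x)}m=\frac1{y^k}-\frac{d-2}{dL\,x^k}.$$
By Proposition 2.1, large girth gives $S_k(G,x)<0$ as soon as
$$x>\frac{d-2}L\qquad\text{and}\qquad\Big(\frac yx\Big)^k>\frac{dL}{d-2}. \tag{7}$$
Taking $d=\Delta$ and $L=1$ proves the first statement.

For the second, we may assume that $x\le\Delta-2$. If $x>1$, take $L=1$ and the integer $d$ with $d-2<x\le d-1$. Then $3\le d<\Delta$, and
$$\Big(\frac yx\Big)^k\ge\Big(\frac d{d-1}\Big)^3>\frac d{d-2},$$
since $d^2-3d+1>0$. If $x\le1$, take $d=3$ and the integer $L\ge2$ with $1/L<x\le1/(L-1)$. Then $(y/x)^k\ge L^3>3L$. In both cases (7) holds. ∎

**Remark 2.4.** For $k=2$, the failures are dense in $(0,x_{2,\Delta})$. Indeed, by [BC], connected $\Delta$-regular graphs of girth tending to infinity satisfy, for $0<x\le\Delta-2$,
$$F_G(x)^{1/n}\longrightarrow(\Delta-1)\left(\frac{(\Delta-1)^2}{(\Delta-1)^2-1-x}\right)^{\Delta/2-1}.$$
The logarithm of this limit is strictly convex. Hence the functions $\ln F_G$ cannot all be concave on any subinterval.

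## 3. A positive expansion

From now on, we fix $\Delta\ge3$ and write $D=\Delta-2$.

### 3.1. A change of variable

Set
$$\rho=\frac1x,\qquad U=\frac yx=1+\rho,\qquad z=\frac{\rho}{U^{\Delta-1}}=\frac{x^D}{y^{D+1}}.$$
The map $x\mapsto z$ is a decreasing bijection from $(D,\infty)$ onto $(0,z_c)$, where $z_c=D^D/(D+1)^{D+1}$. We may thus view any function of $x>D$ as a function of $z$.

**Definition 3.1.** We denote by $\mathcal P$ the set of power series in $z$ with non-negative coefficients and radius of convergence at least $z_c$.

This set is closed under sums, products and the operator $\theta=z\,\frac d{dz}$. If $w\in\mathcal P$ has no constant term and $w<1$ on $(0,z_c)$, then $1/(1-w)\in\mathcal P$.

The function $U$ satisfies $U=1+zU^{\Delta-1}$. It is the generating series of $(\Delta-1)$-ary trees, whose radius of convergence is $z_c$. Hence $U\in\mathcal P$.

Let $G$ have maximum degree at most $\Delta$, and let
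$$\delta(B)=\sum_{v\in B}(\Delta-\deg v).$$
The graph $G[B]$ has $b-1+\nu(B)$ edges, so
$$e(B)=(\Delta-1)b+1-\delta(B)-\nu(B).$$
Since $x^{-b}=z^bU^{(\Delta-1)b}$, Equation (4) becomes
$$\frac{F_{G-B}}{F_G}=z^b\,U^{\delta(B)-1}K_B,\qquad\text{where}\quad K_B=U^{\nu(B)}\prod_{i=1}^{e(B)}\frac1{1-w_i}. \tag{8}$$

**Lemma 3.2.** *If $G+uv$ has maximum degree at most $\Delta$, then $w_G(u,v)$ belongs to $\mathcal P$ and is divisible by $z^2$. Consequently $K_B\in\mathcal P$ for every graph of maximum degree at most $\Delta$ and every $B$.*

*Proof.* We use induction on the number of edges of $G$. Let $B\in\mathcal B(u,v)$. By induction, each $w_i$ in (8) belongs to $\mathcal P$ and has no constant term. It is less than $1$ on $(0,z_c)$ by Proposition 1.3, so $K_B\in\mathcal P$.

We have $\delta(B)\ge1$, since $u\in B$ has degree at most $\Delta-1$ in $G$. We also have $b\ge2$, since $u$ is not adjacent to $v$. Hence every term of (2) belongs to $\mathcal P$ and is divisible by $z^2$.

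The last statement follows by applying the first to each $w_i$. ∎

### 3.2. The contribution of the cycles

For $N\ge1$, we define
$$g_N(x)=\frac{z^N}U=\frac{x^{DN+1}}{y^{(D+1)N+1}}.$$

**Theorem 3.3.** *Let $G$ have maximum degree at most $\Delta$. There is a series $R=\sum_{N\ge3}r_Nz^N$ in $\mathcal P$ such that, for $x>D$,*
$$S_1(G,x)=T_1(G,x)+\sum_{N\ge3}r_N\,g_N(x).$$
*The series $R$ is zero if and only if $G$ is a forest.*

We first give an example showing the effect of the change of variable.

**Example 3.4.** Let $G=K_4$ and $\Delta=3$, so that $F_G=x(x+1)(x+2)(x+3)$ and $\rho=z+2z^2+5z^3+\cdots$. Then
$$R=U(S_1-T_1)=8\rho^3-22\rho^4+62\rho^5-\cdots=8z^3+26z^4+102z^5+\cdots.$$

*Proof of Theorem 3.3.* Set
$$W_B=t(B)\,U\,\frac{F_{G-B}}{F_G}=t(B)\,z^bU^{\delta(B)}K_B.$$
The two identities of Lemma 1.2 become
$$\sum_{B\ni v}W_B=\rho U\quad\text{for every }v,\qquad\text{and}\qquad US_1=\sum_BW_B.$$
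We sum the first one over $v$, with weight $1$ and then with weight $\Delta-\deg v$:
$$\sum_Bb\,W_B=n\rho U,\qquad\sum_B\delta(B)\,W_B=(n\Delta-2m)\rho U. \tag{9}$$
We now apply $\theta$ to the second one. Since $\theta U=\theta\rho$, we get from (9)
$$\theta(US_1)=\sum_B\Big(b+\delta(B)\frac{\theta\rho}U\Big)W_B+\Gamma=n\rho U+(n\Delta-2m)\,\rho\,\theta\rho+\Gamma,$$
where
$$\Gamma=\sum_Bt(B)\,z^bU^{\delta(B)}\,\theta K_B.$$

By Lemma 3.2, $\Gamma\in\mathcal P$. Moreover $\Gamma$ is divisible by $z^3$. Indeed, if $\nu(B)>0$ then $b\ge3$, and if $\nu(B)=0$ then $\theta K_B$ is divisible by $z^2$. Let $R\in\mathcal P$ be the series without constant term such that $\theta R=\Gamma$.

Taking the logarithmic derivative of $z=\rho/U^{D+1}$ gives $\rho U=(1-D\rho)\,\theta\rho$. Therefore
$$\theta(US_1)=\big(n+2(n-m)\rho\big)\,\theta\rho+\theta R.$$
Since $US_1$ vanishes at $z=0$, we obtain
$$US_1=n\rho+(n-m)\rho^2+R=UT_1+R,$$
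which is the required expansion.

If $G$ is a forest, then $S_1=T_1$. Otherwise some $B$ has $\nu(B)>0$. For this set $\theta K_B\ne0$, and so $R\neq0$. ∎

## 4. The exact threshold

### 4.1. Derivatives of the terms

We write $(N)_j=N(N+1)\cdots(N+j-1)$.

**Lemma 4.1.** *Let $M$, $N$ and $l$ be positive integers, let $g=x^M/y^{M+N}$, and let $\mu=M/N$. Then $(-1)^lg^{(l)}(x)>0$ whenever*
$$x>\mu+(l-1)\sqrt{\frac{\mu(\mu+1)}{N+1}}.$$

*Proof.* We have $g=y^{-N}(1-1/y)^M$. Expanding in powers of $1/y$ and differentiating gives
$$(-1)^lg^{(l)}=(N)_l\,y^{-N-l}\;{}_2F_1(-M,N+l;N;1/y).$$
By Pfaff's transformation, the last factor equals $(x/y)^M\,{}_2F_1(-M,-l;N;-1/x)$. Thus
$$(-1)^lg^{(l)}=(N)_l\,\frac{x^{M-l}}{y^{M+N+l}}\,Q(x),$$
where
$$Q(x)=\sum_{j=0}^l(-1)^j\binom lj\frac{M(M-1)\cdots(M-j+1)}{(N)_j}\,x^{l-j}.$$

Each derivative $g^{(j)}$ tends to $0$ at infinity, and vanishes at $0$ if $j<M$. By Rolle's theorem, $g^{(l)}$ has at least $\min(l,M)$ positive zeros. If $l>M$, then $x^{l-M}$ divides $Q$. Hence the monic polynomial $Q$ has $l$ real zeros $\xi_1,\dots,\xi_l$, counted with multiplicity.

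From the coefficients of $x^{l-1}$ and $x^{l-2}$, we find
$$\sum_i\xi_i=l\mu,\qquad\sum_i(\xi_i-\mu)^2=l(l-1)\left(\mu^2-\frac{M(M-1)}{N(N+1)}\right)=l(l-1)\,\frac{\mu(\mu+1)}{N+1}.$$
The numbers $\xi_i-\mu$ sum to zero. The Cauchy–Schwarz inequality therefore gives the Laguerre–Samuelson bound [Sa]
$$(\xi_j-\mu)^2\le\frac{l-1}l\sum_i(\xi_i-\mu)^2=(l-1)^2\,\frac{\mu(\mu+1)}{N+1}.$$
So $Q$ is positive in the stated range. ∎

For $k\ge2$, we set
$$a=\Delta-\frac53\qquad\text{and}\qquad\xi_{k,\Delta}=a+\frac{k-2}2\sqrt{a(a+1)}.$$

**Proposition 4.2.** *Let $k\ge2$, and let $G$ have maximum degree at most $\Delta$. For $x>\xi_{k,\Delta}$,*
$$S_k(G,x)\ge\frac{n-m}{x^k}+\frac m{(1+x)^k},$$
*with equality if and only if $G$ is a forest.*

*Proof.* We have $x>a>D$. A small complex neighbourhood of $x$ is thus mapped into a compact subset of the disc $|z|<z_c$. The series of Theorem 3.3 converges uniformly on this neighbourhood, and we may differentiate it term by term:
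$$S_k(G,x)=T_k(G,x)+\frac1{(k-1)!}\sum_{N\ge3}r_N\,(-1)^{k-1}g_N^{(k-1)}(x).$$
We apply Lemma 4.1 with $M=DN+1$ and $l=k-1$. For $N\ge3$, we have $\mu=D+1/N\le a$ and $N+1\ge4$. Hence $(-1)^{k-1}g_N^{(k-1)}(x)>0$ for all $N\ge3$. The result follows, since the $r_N$ are non-negative and all vanish only for forests. ∎

### 4.2. The threshold

It remains to check that Proposition 4.2 applies wherever the forest term of a $\Delta$-regular graph is non-negative.

**Lemma 4.3.** *For $k\ge2$ and $\Delta\ge3$, we have $\xi_{k,\Delta}<x_{k,\Delta}$.*

*Proof.* Let $\ell=\ln(\Delta/(\Delta-2))$. Since $1/(e^s-1)>1/s-1/2$ for $s>0$,
$$x_{k,\Delta}>\frac k\ell-\frac12.$$

Suppose first that $\Delta\ge4$, and let $s=1/(\Delta-1)\le1/3$. Then
$$\frac\ell2=\operatorname{artanh}s\le s+\frac{s^3}{3(1-s^2)}\le s+\frac{s^2}6\le\frac s{1-s/6}.$$
Thus $2/\ell\ge1/s-1/6=a+1/2$. As $a+1/2\ge\sqrt{a(a+1)}$, we get
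$$x_{k,\Delta}>\frac k2\Big(a+\frac12\Big)-\frac12=a+\frac{k-2}2\Big(a+\frac12\Big)\ge\xi_{k,\Delta}.$$

Suppose now that $\Delta=3$, so that $a=4/3$ and $\frac12\sqrt{a(a+1)}<0.882$. For $k=2$, we have $x_{2,3}=(1+\sqrt3)/2>4/3$. For $k\ge3$, the bound $1/\ln3>0.91$ gives
$$x_{k,3}>0.91k-0.5>\frac43+0.882\,(k-2)>\xi_{k,3}.\qquad∎$$

**Theorem 4.4.** *Let $k\ge2$ and $\Delta\ge3$. Every non-empty graph $G$ of maximum degree at most $\Delta$ satisfies*
$$\frac{d^k}{dq^k}\ln\big((-1)^nP(G,q)\big)<0\qquad\text{for all }q\le-x_{k,\Delta}.$$
*The number $x_{k,\Delta}$ cannot be replaced by a smaller one. If $k\ge3$, the inequality holds at a point $q<0$ for all these graphs if and only if $q\le-x_{k,\Delta}$.*

*Proof.* Let $x\ge x_{k,\Delta}$. Then $(x/y)^k\ge1-2/\Delta$, and so
$$x^k\,T_k(G,x)=n-m\Big(1-\Big(\frac xy\Big)^k\Big)\ge n-\frac{2m}\Delta\ge0.$$
If $G$ contains a cycle, Lemma 4.3 and Proposition 4.2 give $S_k(G,x)>T_k(G,x)\ge0$. If $G$ is a forest, then $n>m$, and $S_k(G,x)=T_k(G,x)>0$.

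The last two statements follow from Theorem 2.2. ∎

**Remark 4.5.** For graphs of maximum degree at most $2$, (C) holds on the whole negative axis. Indeed $S_k$ is additive over components, and it is positive for paths. For a cycle, we have
$$\ln F_G=n\ln y-\sum_{j\ge1}\frac{y^{-j(n-1)}}j,$$
and each term contributes positively to $S_k$.

## Perspectives

Theorem 4.4 gives the exact threshold for every order and every maximum degree. For $k=2$, we have shown that the failures are dense below the threshold, and that they include the whole interval $(\Delta-2,x_{2,\Delta})$. We do not know whether every point below the threshold admits a counterexample, as it does for $k\ge3$.

The coefficients $r_N$ of Theorem 3.3 come from a recursion which depends on an ordering of the edges, although the coefficients themselves do not. A direct combinatorial description of them would be of interest.

Finally, the counterexamples of Section 2 have large girth, and the expansion shows that cycles only help the inequality beyond $\xi_{k,\Delta}$. For classes with many short cycles, such as planar graphs, the threshold may be much smaller than $x_{k,\Delta}$.
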